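# Sharp Limits of Rank Detection and Spectrum Estimation from Small Samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how well the rank and the eigenvalues of a covariance matrix can be recovered from $n$ Gaussian observations when the sample eigenvalues show no gap. Our approach rests on two inequalities. One controls the error of an unbiased estimator of every polynomial spectral sum. The other shows that population eigenvalues can be exchanged one at a time with almost no effect on the data.

These inequalities yield three matching pairs of minimax bounds for matrices of rank at most $D$. (1) For a bounded condition number, the normalized risk of rank estimation converges to a staircase of explicit Chebyshev constants. Without noise, consistency is possible exactly when $n\ge D^{1-o(1)}$. (2) If the factors are only known to exceed a fraction $a<1$ of the threshold for principal component analysis, their number can still be estimated, with optimal error $D^{1-\frac4\pi\arctan\sqrt a+o(1)}$. (3) For all $n$ and $D$, the minimax average error in the eigenvalues has order $\min\{1,\log(1+\sqrt{D/n})/\log D\}$.

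## I. Introduction

Many high-dimensional datasets are modeled as a low-rank signal plus noise, and the first task is to find the rank. Principal component analysis (PCA) counts the sample eigenvalues that stand apart from the rest. We consider two situations in which this count is uninformative.

- **Fewer observations than factors.** If the rank $d$ exceeds the sample size $n$, the sample covariance matrix has rank $n$ whatever $d$ is. Zhang [1] showed that inference on $d$ may still be possible, by relating the largest coordinate of an observation to a spherical cap packing problem. His method assumes independent uniform loadings and equal variances. For general loadings he gives a sufficient condition that cannot be checked, and he leaves unequal variances and non-Gaussian data open.

- **Weak factors.** With $p$ variables and unit noise, a single factor produces an outlying sample eigenvalue only if its strength exceeds $\sqrt{p/n}$ [2], [3]. Below this level its presence cannot be tested consistently [5]. This does not settle whether many such factors can be counted.

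Both problems reduce to one question: which power sums of the population eigenvalues do the data determine? Suppose there are at most $D$ factors of strength about $\lambda$, with noise variance $\sigma^2$. The answer depends on

$$\theta=\frac{n\lambda^2}{D\lambda^2+p\sigma^4}.\tag{1}$$

For small $\theta$, the $k$-th power sum can be estimated when $D^2\theta^k$ is large. When this quantity is small, spectra that agree in their lower power sums can be made indistinguishable. Estimating the rank thus becomes a problem of polynomial approximation. Our results are as follows.

- We find the limiting minimax risk for the rank, including its constant, on every step of an infinite sequence of phase transitions (Theorem 3). Without noise, the transitions occur at $n\asymp D^{1-2/k}$. The loadings are arbitrary, and the upper bound needs only a fourth-moment condition.
- We show that factors below the PCA threshold can be counted with vanishing error relative to $D$, and we find the exact exponent of the error (Theorem 4).
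- We find the minimax rate for the whole spectrum, uniformly in the sample size, the rank and the ambient dimension (Theorem 5).

### A. Related Work

To our knowledge the matching bounds in Theorems 3–5 are new. The following work is closest.

- Kong and Valiant [8] estimate power sums by averaging over cycles of observations, and recover the spectrum consistently with $n=o(D)$. Li, Nguyen and Woodruff [9] use cycles to sketch Schatten norms and prove lower bounds for sketches of the rank. Our estimator is the fully symmetrized cycle statistic. The variance bound in [8] contains a factor $k^{O(k)}$. Theorem 1 avoids this factor and localizes the error in the complex plane, which is what sharp rates require.
- Consistent spectrum estimators for $n\asymp p$ appear in [10], [11]. The scales $D^{1-2/k}$ occur in the asymptotics of isotropic Wishart matrices [12], [13].
- Most rank estimators, such as [4], count outliers. Below the threshold, linear spectral statistics have nontrivial power against a fixed number of factors [5], [6], and they have been used to estimate the rank when the strength is known [7]. We allow a growing number of factors with unknown, unequal strengths.
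- The pairing of polynomial approximation with moment-matched priors comes from [14], [15]. Wu and Yang [16] apply Chebyshev polynomials to the support size of a distribution, the discrete analogue of the rank. The use of duality and complex analysis for such lower bounds follows [17], [18]. The second-moment formulas for a single spike are standard [19].

### B. Outline of the Paper

Section II states the two inequalities. Section III applies them to the rank, and Section IV to the spectrum. Section V lists what remains open. All proofs are in the appendices.

## II. Asymptotic Theory of Spectral Sums

Let $X_1,\dots,X_n$ be i.i.d. centered vectors in $\mathbb R^p$ with covariance

$$\Sigma=\Theta+\sigma^2I,\qquad \Theta\succeq0,\qquad d=\operatorname{rank}\Theta\le D\le p .$$

The noise level $\sigma\ge0$ is known. Loadings and unequal signal variances are absorbed in $\Theta$. The data are Gaussian unless we say otherwise. Several upper bounds use only the following condition, for some $K\ge1$:

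$$\operatorname{Var}(X_1^TAX_1)\le 2K\operatorname{tr}(A\Sigma A\Sigma)\quad\text{for every real symmetric }A.\tag{2}$$

Gaussian data satisfy (2) with equality and $K=1$. Condition (2) also holds for any linear image of independent standardized variables with fourth moments at most $2K+1$.

### A. An Unbiased Estimator and Its Fluctuations

Write $\operatorname{avg}$ for the average over ordered tuples of distinct indices in $\{1,\dots,n\}$. Put $A_i=X_iX_i^T-\sigma^2I$. For a real polynomial $q(x)=\sum_{m=1}^kq_mx^m$ with $k\le n$, define

$$\hat M_m=\operatorname{avg}\operatorname{tr}(A_{i_1}\cdots A_{i_m}),\qquad \hat S(q)=\sum_{m=1}^kq_m\hat M_m .$$

By independence, $\hat S(q)$ is unbiased for $\operatorname{tr}q(\Theta)$. For complex $z$ outside the spectrum of $\Theta$, let $B(z)=\Sigma(zI-\Theta)^{-1}$.

**Theorem 1. Fluctuation Bound for Spectral Sums.** *Assume (2). There are random rational functions $U_j$, not depending on $q$, such that*

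$$\hat S(q)-\operatorname{tr}q(\Theta)=\sum_{j=1}^k\frac1{2\pi \mathrm i\, j}\oint_{\Gamma_j}q'(z)U_j(z)\,dz\tag{3}$$

*for any contours $\Gamma_j$ winding once around the spectrum of $\Theta$. They satisfy*

$$\mathbb E|U_j(z)|^2\le 2j\prod_{l=0}^{j-1}K\,\frac{\|B(z)\|_F^2+2l\|B(z)\|^2}{n-l}.\tag{4}$$

Thus the error is governed by the size of $q'$ on a contour along which $\|B(z)\|_F^2$ is slightly smaller than $n/K$.

### B. Exchanging One Eigenvalue at a Time

Fix $s>0$ and integers $N,h\ge1$ with $N+h\le p$. Given a compactly supported probability measure $\mu$ on $[-1,\infty)$, draw $\Sigma$ as follows:

1. Its eigenvectors are Haar distributed.
2. $N$ eigenvalues equal $s$.
3. $h$ eigenvalues equal $s(1+u_i)$, with $u_i$ i.i.d. from $\mu$.
4. The remaining eigenvalues are fixed.

Let $\mathsf M_\mu$ be the resulting law of the data, and let $\|\cdot\|_1$ denote the total variation norm, which is at most $2$ for a difference of laws.

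**Theorem 2. Exchange Bound.** *Let $\Delta_m=\int u^m\,d(\mu-\nu)$.*

1. *If $\mu$ and $\nu$ are supported in $[-1,1]$, then*
$$\|\mathsf M_\mu-\mathsf M_\nu\|_1\le h\Big(\sum_{m\ge1}c_m\Delta_m^2\Big)^{1/2},\qquad c_m=\prod_{l=0}^{m-1}\frac{n+2l}{N+1+2l}.$$
2. *If they are supported in $[0,\infty)$, then, with $V\sim\chi^2_n$,*
$$\|\mathsf M_\mu-\mathsf M_\nu\|_1\le h\,\mathbb E\min\Big\{2,\Big(\sum_{m\ge1}\Delta_m^2\Big(\frac{V^2}{nN}\Big)^m\Big)^{1/2}\Big\}.$$

The block of equal eigenvalues masks each exchange, so no analysis of a model with many spikes is needed.

## III. Detection of the Rank

For an interval $J\subset(0,\infty)$, define

$$\mathcal R(J)=\inf_{\hat d}\ \sup_\Theta\ \mathbb E|\hat d-d| .$$

The supremum is over all $\Theta$ of rank at most $D$ whose nonzero eigenvalues lie in $J$. The estimator may be real-valued.

### A. Fewer Observations Than Factors

Let $T_k$ be the Chebyshev polynomial of degree $k$. For $\kappa>1$, put

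$$C_{k,\kappa}(x)=T_k\Big(\frac{\kappa+1-2\kappa x}{\kappa-1}\Big),\qquad t_k(\kappa)=C_{k,\kappa}(0).$$

Then $|C_{k,\kappa}|\le1$ on $[1/\kappa,1]$, and $t_k(\kappa)$ grows exponentially in $k$.

**Theorem 3. Limiting Minimax Risk for the Rank.** *Fix $\kappa>1$ and an integer $k\ge0$. Let $D\to\infty$, while $n,p,\sigma,\lambda$ vary arbitrarily. Let $J=[\lambda/\kappa,\lambda]$, and let $\theta$ be as in (1).*

1. *If $D^2\theta^{k}\to\infty$, then $\limsup \mathcal R(J)/D\le 1/(1+t_k(\kappa))$. This also holds under (2) with $K$ fixed.*
2. *If $D^2\theta^{k+1}\to0$, then $\liminf \mathcal R(J)/D\ge 1/(1+t_k(\kappa))$.*

*In particular, $\mathcal R(J)/D\to0$ if and only if $\theta\ge D^{-o(1)}$.*

Without noise, $\theta=n/D$ and the ambient dimension plays no role. For $\kappa=4$ the first steps are:

| Sample size | $k$ | $\lim\mathcal R/D$ |
|---|---|---|
| $1\ll n\ll D^{1/3}$ | 2 | $9/50=0.180$ |
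| $D^{1/3}\ll n\ll D^{1/2}$ | 3 | $27/392\approx0.069$ |
| $D^{1/2}\ll n\ll D^{3/5}$ | 4 | $81/3362\approx0.024$ |
| $D^{3/5}\ll n\ll D^{2/3}$ | 5 | $243/29768\approx0.008$ |

Some restriction on the eigenvalues is necessary. As $\kappa\to\infty$, the lower bound tends to $1/2$, which the constant guess $D/2$ attains. Hence, for unrestricted loadings and $n\le D^{1-\varepsilon}$, no method improves asymptotically on that guess.

In the noiseless model considered in [1], the scale $\lambda$ is unknown. This does not affect the threshold for consistency.

**Corollary 1. Unknown Scale.** *Assume (2) and $\sigma=0$, and suppose that the nonzero eigenvalues have ratios at most $\kappa$. Fix $K$, $\kappa$ and $k\ge2$. Put $\kappa'=4\kappa^2$ and*

$$\hat\lambda=2\kappa\,\hat M_2/\hat M_1,\qquad \hat d=\hat S\big(1-C_{k,\kappa'}(\cdot/\hat\lambda)/t_k(\kappa')\big).$$

*If $d\to\infty$ and $n/d^{1-2/k}\to\infty$, then $|\hat d/d-1|\le 1/t_k(\kappa')+o_P(1)$.*

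### B. Factors Below the PCA Threshold

Now take $\sigma=1$, and measure strengths in units of the threshold $\ell=\sqrt{p/n}$. For $0<a<1$ define

$$\gamma(a)=\frac4\pi\arctan\sqrt a\in(0,1).$$

**Theorem 4. Exact Exponent Below the Threshold.** *Fix $0<a<1\le b<\infty$. If $D\to\infty$ and $D=o(\min\{n,p\})$, then*

$$\mathcal R([a\ell,b\ell])=D^{\,1-\gamma(a)+o(1)} .$$

This result has three notable features.

1. The error is $o(D)$ for every $a>0$, even when all factors lie below the threshold.
2. The transition is continuous. The exponent decreases from $1$ at $a=0$ to $0$ at $a=1$. It is about $0.61$ at $a=0.1$ and about $0.22$ at $a=0.5$.
3. The exponent does not depend on $b$, on the ratio $p/n$, or on how slowly $D$ grows.

The exponent $1-\gamma(a)$ is the probability that planar Brownian motion from the origin hits the segment $[a,1]$ before the unit circle. The bias of our estimator is determined by the values of $q$ on the segment, and its fluctuations by the values on the circle.

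## IV. Estimation of the Whole Spectrum

Let $\sigma=0$, and assume only that $0\preceq\Sigma\preceq I$ and $\operatorname{rank}\Sigma\le D$. The choice $D=p$ covers every covariance matrix of norm at most one. With eigenvalues in decreasing order, put

$$\mathcal E=\inf_{\hat\lambda}\sup_\Sigma\ \mathbb E\,\frac1D\sum_{i=1}^D|\hat\lambda_i-\lambda_i(\Sigma)| .$$

**Theorem 5. Minimax Rate for the Spectrum.** *There are absolute constants $c,C>0$ such that, for all $n\ge1$ and $p\ge D\ge2$,*

$$c\,\psi\le\mathcal E\le C\,\psi,\qquad \psi=\min\Big\{1,\frac{\log(1+\sqrt{D/n})}{\log D}\Big\}.$$

*The upper bound also holds under (2), with $C$ depending on $K$.*

The single formula covers three regimes.

(i) If $n\le D/2$, the rate is $\log(D/n)/\log D$. Consistency holds exactly when $n\ge D^{1-o(1)}$.

(ii) If $n\asymp D$, the rate is $1/\log D$. No estimator has a polynomial worst-case rate in the proportional regime.

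(iii) If $n\ge D$, the rate is $\sqrt{D/n}/\log D$. At $\Sigma=I_D$ the sample eigenvalues have error of order $\sqrt{D/n}$ for large $D$, so they lose a factor $\log D$.

## V. Discussions

The rank can be estimated well beyond the range in which individual factors are visible, and polynomial approximation describes the limits of doing so.

Several questions remain. In the noiseless model with $n/D\to c\in(0,1)$, Theorem 3 gives consistency but not the exact exponent. Theorem 4 assumes a known noise level and a finite $b$. Finally, our estimators take polynomial time for fixed degree, but we have not studied their computation when the degree grows, as it does in Theorems 4 and 5.

## Appendix A. Technical Lemmas

Below, $c$ and $C$ denote positive constants that may change between occurrences. We write $\mathbb D$ for the open unit disc and $\|f\|_E=\sup_E|f|$. We quote two classical results.

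**(BW)** *(Bernstein–Walsh; see [20, Sec. 6.3].)* Let $E$ be a compact set with connected complement, contained in an open set $\Omega$. There are $C$ and $\rho<1$, depending only on $E$ and $\Omega$, such that every bounded analytic $F$ on $\Omega$ is within $C\rho^k\|F\|_\Omega$, uniformly on $E$, of a polynomial of degree at most $k$.

**(B)** *(Bernstein's theorem on $|x|$, in dual form; see [14], [15].)* For every $k\ge1$ there are probability measures $\mu,\nu$ on $[-1,1]$ with equal moments up to order $k$ and $\int|x|\,d(\mu-\nu)\ge c/k$, where $c$ is absolute.

**Lemma 1.** *Suppose that, under two priors, a real parameter $F$ has means differing by $G$ and standard deviations at most $v$. If the two laws of the data are at distance $\eta$ in $\|\cdot\|_1$, every estimator satisfies*
$$\sup\mathbb E|\hat F-F|\ge\frac G2\Big(1-\frac\eta2\Big)-v .$$

*Proof.* Let $F_0,F_1$ be the means. Integrate $|\hat F-F_0|+|\hat F-F_1|\ge G$ against the minimum of the two laws, which has mass $1-\eta/2$. Replacing each $F_i$ by $F$ costs at most $v$. ∎

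**Lemma 2.** *There are probability measures $\mu,\nu$ on $\{0\}\cup[1/\kappa,1]$ with equal moments up to order $k$, such that $\mu\{0\}=2/(1+t_k(\kappa))$ and $\nu\{0\}=0$.*

*Proof.* Take $x_0<\dots<x_k$ in $[1/\kappa,1]$ with $C_{k,\kappa}(x_i)=(-1)^i$. Let $L_i$ be the Lagrange basis polynomials for these nodes. The sign of $L_i(0)$ is $(-1)^i$, so $\sum_i|L_i(0)|=t_k(\kappa)$. The signed measure
$$\frac{2}{1+t_k(\kappa)}\Big(\delta_0-\sum_iL_i(0)\delta_{x_i}\Big)$$
annihilates polynomials of degree at most $k$ and has total variation $2$. Take its positive and negative parts. ∎

**Lemma 3.** *Let $0<a<1$ and $\gamma=\gamma(a)$.*

1. *For $s>0$ there is an analytic $Q$ on $\mathbb D$, real on the real axis, with $\|Q\|_{\mathbb D}\le\cosh s$, $\|Q\|_{[a,1)}\le1$ and $Q(0)=\cosh(\gamma s)$.*
2. *Every polynomial satisfies $|q(0)|\le\|q\|_{[a,1]}^{1-\gamma}\|q\|_{\mathbb D}^{\gamma}$.*

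*Proof.* The function
$$y(z)=1-\Big(\frac{1+a}{1-a}\cdot\frac{1-z}{1+z}\Big)^2$$
maps $\mathbb D$ conformally onto $\mathbb C\setminus[1,\infty)$, and maps $[a,1)$ onto $[0,1)$. Put $\phi=\frac2\pi\operatorname{artanh}\sqrt y$, which is defined up to sign. Then $|\operatorname{Im}\phi|<1$, and $\phi$ is real exactly on $[a,1)$. Since $y(0)=-4a/(1-a)^2$, we have $\phi(0)=\pm\mathrm i\gamma$.

The function $Q=\cos(s\phi)$ is even in $\sqrt y$, hence analytic on $\mathbb D$. It has the properties in part 1.

The function $|\operatorname{Im}\phi|$ is bounded and harmonic on $\mathbb D\setminus[a,1)$. It tends to $0$ on the slit and to $1$ on the unit circle away from $z=1$. So the circle has harmonic measure $\gamma$ at the origin, and part 2 is the two-constant theorem [20, Sec. 4.3]. ∎

**Lemma 4.** *Let $\mathcal Q_k$ be the set of real polynomials of degree at most $k$ with $q(0)=0$ and $\|q'\|_{[-1,2]}\le2$.*

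1. *If $f$ is $1$-Lipschitz on $[0,1]$ and $f(0)=0$, then some $q\in\mathcal Q_k$ satisfies $\|f-q\|_{[0,1]}\le C/k$.*
2. *If $q\in\mathcal Q_k$ and $\operatorname{dist}(z,[0,1])\le w$, then $|q'(z)|\le2(1+3w)^k$.*

*Proof.* Extend $f$ to a $1$-Lipschitz function on $\mathbb R$, and substitute $x=\frac12+3\cos t$. Convolution in $t$ with the Jackson kernel [21, Ch. 7] gives an even trigonometric polynomial of degree at most $k$. It is $3$-Lipschitz and lies within $C/k$ of $f$. As a polynomial in $x$, its derivative is at most $1/|\sin t|\le2$ on $[-1,2]$. Subtract its value at $x=0$ to obtain part 1.

For part 2, put $\zeta=(2z-1)/3$, and define $g\ge0$ by $2\cosh g=|\zeta-1|+|\zeta+1|$. Bernstein's lemma [20, Sec. 5.5] gives $|q'(z)|\le2e^{kg}$. If $w\le1/2$, then $|\operatorname{Re}\zeta|\le2/3$, so $\cosh g\le1+(\operatorname{Im}\zeta)^2$. This gives $g\le w$ and $e^g\le1+3w$. If $w>1/2$, then $e^g\le1+2|\zeta|\le\frac53+\frac43w\le1+3w$. ∎

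## Appendix B. Proofs in Section II

**Proof of Theorem 1.** Put $E_i=X_iX_i^T-\Sigma$ and $R=(zI-\Theta)^{-1}$. Define

$$U_j(z)=\operatorname{avg}\operatorname{tr}(E_{i_1}R\cdots E_{i_j}R).$$

Substitute $A_i=\Theta+E_i$ in $\hat M_m$. The terms with exactly $j\ge1$ factors $E_i$ add up to

$$\operatorname{avg}\sum_{a_0+\dots+a_j=m-j}\operatorname{tr}(\Theta^{a_0}E_{i_1}\Theta^{a_1}\cdots E_{i_j}\Theta^{a_j}).$$

This is the coefficient of $z^{-m-1}$ in the expansion at infinity of $\operatorname{avg}\operatorname{tr}(RE_{i_1}R\cdots E_{i_j}R)$. By cyclic symmetry, the latter function is $-U_j'/j$. Integration by parts shows that the coefficient equals

$$\frac1{2\pi\mathrm i\,j}\oint mz^{m-1}U_j(z)\,dz .$$

The integral vanishes for $j>m$. Summing over $m$ proves (3).

For (4), note that terms of $U_j$ with different index sets are uncorrelated. The terms with a given index set form a multilinear function of $j$ independent centered matrices $E_i$. Apply (2) to its real and imaginary parts, one argument at a time. Its second moment is then at most $K^j$ times the value for Gaussian data. It therefore suffices to treat the Gaussian case.

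Work in an eigenbasis of $\Theta$, so that $B=\operatorname{diag}(b_1,\dots,b_p)$. Write $E_i=\Sigma^{1/2}H_i\Sigma^{1/2}$, where $H_i=g_ig_i^T-I$ and $g_i$ is standard Gaussian. With $(n)_j=n(n-1)\cdots(n-j+1)$,

$$\mathbb E|U_j|^2=\frac1{(n)_j}\sum_{\pi\in S_j}\mathbb E\Big[\operatorname{tr}(H_1B\cdots H_jB)\,\overline{\operatorname{tr}(H_{\pi(1)}B\cdots H_{\pi(j)}B)}\Big].$$

Expand this using $\mathbb E H_{ab}H_{cd}=\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}$.

Each trace has $2j$ index slots, two for each $H_i$. The factors $B$ pair these slots in a perfect matching. Each of the $2^jj!$ terms of the expansion identifies the slots of the two traces, keeping the two slots of each $H_i$ together. The first trace then carries its own matching $\mathfrak m$ and a second matching $\mathfrak m'$ inherited from the other trace.

A given $\mathfrak m'$ arises from at most $2j$ terms. Indeed, the slots of a trace form a single cycle that alternates between $H$-pairs and $B$-pairs. An identification preserving both kinds of pairs is determined by the image of one slot.

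The value of a term is a product over the cycles of $\mathfrak m\cup\mathfrak m'$. A cycle of length $2r$ contributes

$$\sum_a|b_a|^{2r}\le\beta\|B\|^{2r},\qquad\beta=\|B\|_F^2/\|B\|^2 .$$

Finally, summing over all perfect matchings $\mathfrak m'$,

$$\sum_{\mathfrak m'}\beta^{\#\text{cycles}}=\beta(\beta+2)\cdots(\beta+2j-2).$$

This identity follows by induction: a fixed slot either closes a cycle with its $\mathfrak m$-partner or is matched to one of the $2j-2$ other slots. Combining these facts gives (4). ∎

**Proof of Theorem 2.** By scaling, take $s=1$. The $n\times p$ data matrix $X$ has a law invariant under right multiplication by orthogonal matrices. Its conditional law given $XX^T$ is therefore the same for every prior, and it suffices to compare the laws of $XX^T$.

Given the eigenvalues $s_i$ of $\Sigma$, the matrix $XX^T$ is distributed as $\sum_is_iz_iz_i^T$, with independent $z_i\sim N(0,I_n)$. Let $\mathsf P_u$ be the law of

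$$\sum_{i=1}^Nz_iz_i^T+(1+u)z_0z_0^T .$$

Change the $h$ random eigenvalues from $\mu$ to $\nu$ one at a time. Adding an independent summand cannot increase total variation, so

$$\|\mathsf M_\mu-\mathsf M_\nu\|_1\le h\,\Big\|\int\mathsf P_u\,d(\mu-\nu)(u)\Big\|_1 .$$

Now $\mathsf P_u$ is the law of $YY^T$, where $Y$ is an $n\times(N+1)$ matrix with rows $N(0,I+uvv^T)$ and $v$ is a uniform unit vector. We bound the corresponding norm for $Y$ by the $L^2$ norm under $u=0$. Below, primes denote independent copies.

*Part 1.* For $|u|,|u'|<1$, a Gaussian integral shows that the likelihood ratios of $Y$ have inner product

$$\mathbb E\big(1-uu'\langle v,v'\rangle^2\big)^{-n/2}=\sum_{m\ge0}(uu')^m\,\frac{(2m-1)!!}{2^mm!}\,c_m .$$

The middle factor is at most one. Integrating twice against $\mu-\nu$ gives the bound for supports inside $(-1,1)$. In general, replace $u$ by $\rho u$ and let $\rho\uparrow1$. The laws converge weakly, and total variation is lower semicontinuous.

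*Part 2.* For $u\ge0$, write $Y=Y_0+\sqrt{uV}\,ev^T$. Here $Y_0$ is standard Gaussian, $e$ is a uniform unit vector in $\mathbb R^n$, and $V\sim\chi_n^2$. Conditionally on $V$, the likelihood ratios have inner product

$$\mathbb E\exp\big(\sqrt{uu'}\,V\langle e,e'\rangle\langle v,v'\rangle\big)=\sum_{m\ge0}\frac{(uu')^mV^{2m}}{(2m)!}\,\mathbb E\langle e,e'\rangle^{2m}\,\mathbb E\langle v,v'\rangle^{2m}.$$

The two moments are at most $(2m-1)!!/n^m$ and $(2m-1)!!/N^m$. Also $((2m-1)!!)^2\le(2m)!$. Hence the coefficient of $(uu')^m$ is at most $(V^2/nN)^m$. Integrate against $\mu-\nu$, use the trivial bound $2$ where it is smaller, and average over $V$. ∎

## Appendix C. Proofs in Section III

**Proof of Theorem 3.** By scaling, take $\lambda=1$. Write $t=t_k(\kappa)$.

*Part 1.* For $k=0$, use $\hat d=D/2$. Let $k\ge1$. If $k\ge2$, then $D^2\theta^k\le n^k$, so $n\ge k$ eventually.

On the circle $|z|=2$ we have

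$$\|B\|^2\le\|B\|_F^2\le\operatorname{tr}\Sigma^2\le2(D+p\sigma^4)=2n/\theta .$$

For any fixed $q$ of degree at most $k$, Theorem 1 gives

$$\mathbb E|\hat S(q)-\operatorname{tr}q(\Theta)|\le C(\theta^{-1/2}+\theta^{-k/2})=o(D).\tag{5}$$

Choose $q=(t-C_{k,\kappa})/(1+t)$. Then $q(0)=0$, and $1-\frac2{1+t}\le q\le1$ on $[1/\kappa,1]$. The estimator $\hat d=\hat S(q)+D/(1+t)$ thus has absolute bias at most $D/(1+t)$.

*Part 2.* The hypothesis implies $\theta\to0$. Fix $\varepsilon\in(0,1)$, and let $h=\lfloor(1-\varepsilon)D\rfloor$. Draw $h$ eigenvalues $x_i$ of $\Theta$ independently from one of the two measures in Lemma 2. Affine changes of variable preserve moment matching, so $\Delta_m=0$ for $m\le k$ in both cases below.

Suppose first that $p\sigma^4\le D$. Give $\Theta$ a further $N=D-h$ eigenvalues equal to $1$, and set the rest to zero. Apply Theorem 2(1) with $s=1+\sigma^2$ and $u=(x-1)/s$. Here $|\Delta_m|\le2$ and $n/N\le2\theta/\varepsilon\to0$. The identity

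$$(N-1+2m)c_m-(N+1+2m)c_{m+1}=(N-1-n)c_m$$

telescopes to give

$$\sum_{m>k}c_m\le\frac{N+1+2k}{N-1-n}\,c_{k+1}\le C\theta^{k+1}.$$

Suppose next that $p\sigma^4>D$. Set the other $N=p-h\ge\varepsilon p$ eigenvalues of $\Theta$ to zero. Apply Theorem 2(2) with $s=\sigma^2$ and $u=x/\sigma^2$. Here $|\Delta_m|\le2\sigma^{-2m}$ and $n/(N\sigma^4)\le2\theta/\varepsilon$. Put $W=V^2/(nN\sigma^4)$. Considering $W\le1/2$ and $W>1/2$ separately shows that the minimum in Theorem 2(2) is at most $2(2W)^{(k+1)/2}$. Since $\mathbb EV^{k+1}\le(n+2k)^{k+1}$, its expectation is at most $C\theta^{(k+1)/2}$.

In both cases, $\|\mathsf M_\mu-\mathsf M_\nu\|_1\le CD\theta^{(k+1)/2}\to0$. The mean ranks differ by $2h/(1+t)$, and the standard deviations are at most $\sqrt D$. Lemma 1 gives $\liminf\mathcal R/D\ge(1-\varepsilon)/(1+t)$. Let $\varepsilon\downarrow0$.

Finally, if $\theta\ge D^{-o(1)}$, part 1 applies for every $k$. Otherwise $\theta\le D^{-c}$ along a subsequence, and part 2 applies to that subsequence for large $k$. ∎

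**Proof of Corollary 1.** The estimator is scale invariant, so assume $\|\Theta\|=1$ and take $D=d$. By (5), $\hat M_m=\operatorname{tr}\Theta^m+o_P(d)$ for $m\le k$. Also $\operatorname{tr}\Theta^m\ge d\kappa^{-m}$ and $\operatorname{tr}\Theta^2/\operatorname{tr}\Theta\in[1/\kappa,1]$.

Hence $\hat\lambda\in[1,4\kappa]$ with probability tending to one. On this event, the nonzero eigenvalues of $\Theta/\hat\lambda$ lie in $[1/\kappa',1]$. The polynomial $q$ defining $\hat d$ then has bounded coefficients and satisfies $|\operatorname{tr}q(\Theta)-d|\le d/t_k(\kappa')$. Its estimation error is $o_P(d)$. ∎

**Proof of Theorem 4.**

*Upper bound.* Fix $\varepsilon>0$. Let $\Omega_r$ be the open $r$-neighborhood of $\overline{\mathbb D}\cup[0,b]$. This set is star-shaped and symmetric about the real axis.

Let $\varphi:\Omega_{3\varepsilon}\to\mathbb D$ be the conformal map with $\varphi(0)=0$ and $\varphi'(0)>0$. By symmetry, it is real and increasing on the real axis. It therefore maps $[a,b]$ into $[a',1)$, where $a'=\varphi(a)$. As $\varepsilon\downarrow0$, the domains converge to $\mathbb D$ in the sense of kernels. Carathéodory's kernel theorem [22, Sec. 1.4] gives $a'\to a$.

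Take $Q$ from Lemma 3(1) with parameters $a'$ and $s=\log D$. Put $\gamma'=\gamma(a')$ and $F=Q\circ\varphi/Q(0)$. Then

$$F(0)=1,\qquad\|F\|_{[a,b]}\le2D^{-\gamma'},\qquad\|F\|_{\Omega_{3\varepsilon}}\le2D^{1-\gamma'} .$$

By (BW), there is a polynomial $P$ of degree $k=O(\log D)$ within $1/D$ of $F$ on $\overline{\Omega_{2\varepsilon}}$. By symmetry we may take its coefficients real. Set $q=P(0)-P$ and $\hat d=\hat S(q(\cdot/\ell))$.

The absolute bias is at most $2D^{1-\gamma'}+2$. On $\Gamma=\partial\Omega_\varepsilon$, Cauchy's estimate gives $|q'|\le CD^{1-\gamma'}$. For $z\in\Gamma$, we have $|z|\ge1+\varepsilon$ and $\operatorname{dist}(z,[a,b])\ge\varepsilon$. Hence

$$\|B(\ell z)\|_F^2\le\frac{p}{\ell^2(1+\varepsilon)^2}+\frac{D(\ell^{-1}+b)^2}{\varepsilon^2}=n\big((1+\varepsilon)^{-2}+o(1)\big),$$

and $\|B(\ell z)\|^2=O(1+n/p)$. Since $k=o(\min\{n,p\})$, every factor of the product in (4) is eventually at most one. Applying (3) on $\ell\Gamma$ gives

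$$\mathbb E|\hat d-d|\le CD^{1-\gamma'}\log D .$$

Letting $\varepsilon\downarrow0$ proves the upper bound.

*Lower bound.* Fix $\rho\in(a,1)$. Put $I=[a,\rho]$, $\gamma=\gamma(a/\rho)$ and $t=2D/\sqrt{1-\rho}$. Rescale Lemma 3(2) to the disc of radius $\rho$. Every real polynomial $q=\sum_{m\ge0}q_mx^m$ then satisfies

$$|q(0)|\le t^\gamma\|q\|_I+t^{\gamma-1}\|q\|_{\rho\mathbb D}\le t^\gamma\|q\|_I+\frac{t^{\gamma-1}}{\sqrt{1-\rho}}\Big(\sum_mq_m^2\rho^m\Big)^{1/2}.$$

Apply the Hahn–Banach theorem in the direct sum of $C(I)$ and the weighted $\ell^2$ space. It gives a signed measure $\tau$ on $I$ and a sequence $(f_m)$ such that

$$q(0)=\int q\,d\tau+\sum_mq_mf_m,\qquad\|\tau\|_1\le t^\gamma,\qquad\sum_mf_m^2\rho^{-m}\le\frac{t^{2\gamma-2}}{1-\rho}.$$

Thus $\tau(I)=1-f_0\to1$, and $\int x^md\tau=-f_m$ for $m\ge1$.

The signed measure $t^{-\gamma}(\tau(I)\delta_0-\tau)$ has total mass zero. Its positive and negative parts each have mass at most one. Complete both to probability measures $\mu,\nu$ by adding equal atoms at $a$. Then $\nu\{0\}=0$, $\mu\{0\}\sim t^{-\gamma}$, and

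$$\sum_{m\ge1}\rho^{-m}\Big(\int x^md(\mu-\nu)\Big)^2\le\frac1{4D^2}.$$

Give $\Theta$ the eigenvalues $\ell x_1,\dots,\ell x_D$, with $x_i$ i.i.d. from $\mu$ or from $\nu$, and set the rest to zero. Apply Theorem 2(2) with $s=1$, $N=p-D$ and $u=\ell x$.

We have $\ell^2V^2/(nN)=(V/n)^2\,p/(p-D)$. This is at most $1/\rho$ except with probability $e^{-cn}$. The two laws of the data are therefore at distance at most $\frac12+2De^{-cn}$, which is eventually at most $1$.

The mean ranks differ by $G=D\mu\{0\}\ge cD^{1-\gamma}\to\infty$, and their standard deviations are at most $\sqrt G$. Lemma 1 gives $\mathcal R\ge G/4-\sqrt G$. Let $\rho\uparrow1$. ∎

## Appendix D. Proofs in Section IV

**Proof of Theorem 5.**

*Upper bound.* Constants may depend on $K$. Put

$$w=\sqrt{32KD/n},\qquad k=\Big\lfloor\frac{\log D}{4\log(1+3w)}\Big\rfloor .$$

If $k=0$, then $\psi\ge c$, and the estimator $\hat\lambda=0$ suffices. Assume $k\ge1$. Then $3w\le D^{1/4}$, so $n\ge288\sqrt D$. We also have $k\le n/2$. For $3w\ge1$ this follows from $k\le\log D$, and for $3w<1$ it follows from $k\le(\log D)/(6w)$.

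Let $\hat\lambda$ be a decreasing vector in $[0,1]^D$ that minimizes

$$\sup_{q\in\mathcal Q_k}\Big|\sum_{i=1}^Dq(\hat\lambda_i)-\hat S(q)\Big| .$$

The loss is the Wasserstein-1 distance between two empirical measures. Kantorovich duality and Lemma 4(1) give

$$\frac1D\sum_{i=1}^D|\hat\lambda_i-\lambda_i|\le\frac Ck+\frac2D\sup_{q\in\mathcal Q_k}|\hat S(q)-\operatorname{tr}q(\Sigma)| .\tag{6}$$

We bound the supremum term by term in (3).

In an eigenbasis of $\Sigma$, the term $j=1$ equals $\sum_{i\le D}q'(\lambda_i)\bar E_{ii}$, where $\bar E=n^{-1}\sum_rE_r$. By (2), its supremum has expectation at most $2D\sqrt{2K/n}$.

For $j\ge2$, let $\Gamma_j$ be the curve at distance $w_j=w\sqrt{1+2j/D}$ from $[0,1]$. On it, $\|B\|^2\le w_j^{-2}$ and $\|B\|_F^2\le Dw_j^{-2}$. Every factor of the product in (4) is therefore at most $1/16$. The first two factors are also at most $C\|B\|_F^2/n$. Hence

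$$\mathbb E|U_j(z)|\le C\sqrt j\,4^{-j}\,\|B(z)\|_F^2/n .$$

For $x\in[0,1]$ we have $\oint_{\Gamma_j}|z-x|^{-2}|dz|\le4\pi/w_j$. Consequently,

$$\oint_{\Gamma_j}\mathbb E|U_j|\,|dz|\le C\sqrt j\,4^{-j}\sqrt{D/n}.$$

Bernoulli's inequality gives $1+3w_j\le(1+3w)^{1+j/D}$. By Lemma 4(2) and the choice of $k$,

$$\sup_{q\in\mathcal Q_k}\|q'\|_{\Gamma_j}\le2D^{(1+j/D)/4}\le2D^{1/4}e^{j/4}.$$

Summing over $j$, the supremum in (6) has expectation at most $CD/\sqrt n$. Thus $\mathcal E\le C/k+C/\sqrt n$. The first term is at most $C\psi$ by the choice of $k$, and so is the second because $n\ge\sqrt D$.

*Lower bound.* Let $D_0$ be a large absolute constant. If $D\le D_0$, compare the matrices $\operatorname{diag}(s,0,\dots,0)$ with $s=\frac12$ and $s=\frac12(1+c/\sqrt n)$. The Kullback–Leibler divergence between the two samples is at most $Cc^2$. For small $c$, Pinsker's inequality and Lemma 1 give $\mathcal E\ge c'/\sqrt n$, which is the required order.

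Let $D>D_0$. The risk is nonincreasing in $n$, and $\psi\ge c$ at $n=\lceil\sqrt D\rceil$. We may therefore assume $n\ge\sqrt D$. Put

$$N=\lceil D/2\rceil,\quad h=D-N,\quad\omega^2=\tfrac14\min\{1,N/n\},\quad\vartheta=\min\{\tfrac14,n/D\},\quad k=\Big\lceil\frac{2\log D}{\log(1/\vartheta)}\Big\rceil .$$

Then $k\le C\log D\le n/2$.

Rescale the measures in (B) to $[-\omega,\omega]$. Use them in Theorem 2(1) with $s=1/2$, setting the remaining $p-D$ eigenvalues to zero. All resulting matrices belong to the class. We have $|\Delta_m|\le2\omega^m$, and $\Delta_m=0$ for $m\le k$.

Each factor $\omega^2(n+2l)/(N+1+2l)$ is at most $1/4$, and it is at most $\vartheta$ for $l\le k$. Therefore

$$\|\mathsf M_\mu-\mathsf M_\nu\|_1\le\frac D2\Big(\frac{16}3\vartheta^{k+1}\Big)^{1/2}\le1 .$$

Consider $F=D^{-1}\sum_{i\le D}|\lambda_i-\frac12|$. Any estimator of the eigenvalues yields an estimator of $F$ with no larger error. The prior means of $F$ differ by at least $c\,\omega/k$, and its standard deviations are at most $\omega/\sqrt D$. Since $k\le C\log D$ and $D>D_0$, Lemma 1 gives

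$$\mathcal E\ge\frac{c\,\omega}k\ge c\,\min\{1,\sqrt{D/n}\}\,\frac{\log\max\{4,D/n\}}{\log D}\ge c\,\psi .\qquad∎$$

## References

[1] K. Zhang, "Spherical cap packing asymptotics and rank-extreme detection," *IEEE Trans. Inf. Theory*, 2017; arXiv:1511.06198.

[2] J. Baik, G. Ben Arous and S. Péché, "Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices," *Ann. Probab.*, 2005.

[3] D. Paul, "Asymptotics of sample eigenstructure for a large dimensional spiked covariance model," *Statist. Sinica*, 2007.

[4] S. Kritchman and B. Nadler, "Determining the number of components in a factor model from limited noisy data," *Chemom. Intell. Lab. Syst.*, 2008.

[5] A. Onatski, M. Moreira and M. Hallin, "Signal detection in high dimension: the multispiked case," *Ann. Statist.*, 2014.

[6] E. Dobriban, "Sharp detection in PCA under correlations: all eigenvalues matter," *Ann. Statist.*, 2017.

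[7] J. H. Jung, H. W. Chung and J. O. Lee, "Detection problems in the spiked random matrix models," *IEEE Trans. Inf. Theory*, 2024.

[8] W. Kong and G. Valiant, "Spectrum estimation from samples," *Ann. Statist.*, 2017.

[9] Y. Li, H. L. Nguyen and D. P. Woodruff, "On sketching matrix norms and the top singular vector," *Proc. SODA*, 2014.

[10] N. El Karoui, "Spectrum estimation for large dimensional covariance matrices using random matrix theory," *Ann. Statist.*, 2008.

[11] O. Ledoit and M. Wolf, "Spectrum estimation: a unified framework for covariance matrix estimation and PCA in large dimensions," *J. Multivariate Anal.*, 2015.

[12] S. Bubeck, J. Ding, R. Eldan and M. Rácz, "Testing for high-dimensional geometry in random graphs," *Random Structures Algorithms*, 2016.

[13] D. Chételat and M. T. Wells, "The middle-scale asymptotics of Wishart matrices," *Ann. Statist.*, 2019.

[14] O. Lepski, A. Nemirovski and V. Spokoiny, "On estimation of the $L_r$ norm of a regression function," *Probab. Theory Related Fields*, 1999.

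[15] T. T. Cai and M. G. Low, "Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional," *Ann. Statist.*, 2011.

[16] Y. Wu and P. Yang, "Chebyshev polynomials, moment matching, and optimal estimation of the unseen," *Ann. Statist.*, 2019.

[17] Y. Polyanskiy, A. T. Suresh and Y. Wu, "Sample complexity of population recovery," *Proc. COLT*, 2017.

[18] Y. Polyanskiy and Y. Wu, "Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens," preprint, 2019.

[19] A. Perry, A. Wein, A. Bandeira and A. Moitra, "Optimality and sub-optimality of PCA I: spiked random matrix models," *Ann. Statist.*, 2018.

[20] T. Ransford, *Potential Theory in the Complex Plane*. Cambridge University Press, 1995.

[21] R. DeVore and G. Lorentz, *Constructive Approximation*. Springer, 1993.

[22] C. Pommerenke, *Boundary Behaviour of Conformal Maps*. Springer, 1992.
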